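\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{example}[theorem]{Example}}
\newcommand{\proof}{\noindent{\it Proof\ }: }
\def\endofproof{$\mbox{ }\hfill\Box$\par\vspace{1.8mm}}

\def\dist{\nrightarrow}
\def\Q{\mathcal{Q}}\def\R{\mathcal{R}}\def\G{\mathcal{G}}
\def\K{\mathcal{K}}\def\cL{\mathcal{L}}
\def\A{\mathbb{A}}\def\B{\mathbb{B}}\def\C{\mathbb{C}}\def\D{\mathbb{D}}
\def\oA{\overline{\mathbb{A}}}
\def\two{\mathbf{2}}
\def\cc{_{\mathsf{cc}}}
\def\Cat{\mathsf{Cat}}\def\Dist{\mathsf{Dist}}\def\Map{\mathsf{Map}}
\def\Matr{\mathsf{Matr}}\def\Idm{\mathsf{Idm}}
\def\Ord{\mathsf{Ord}}\def\Idl{\mathsf{Idl}}
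\def\RSCat{\mathsf{RSCat}}\def\RSDist{\mathsf{RSDist}}
\def\TRSDist{\mathsf{TRSDist}}
\def\val#1{\langle #1\rangle}

\title{Orders and ideals over a base quantaloid \\ without total regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bf Abstract.} Stubbe proved that totally regular semicategories over a small quantaloid $\Q$ have Cauchy completions, and that the complete ones amount to Cauchy complete categories over the quantaloid of idempotents of $\Q$. We remove total regularity from both statements. Every regular $\Q$-semicategory has a Cauchy completion, and the complete ones amount to Cauchy complete categories over the small quantaloid of idempotent $\Q$-matrices of size at most $\kappa$. Here $\kappa$ is any infinite cardinal such that each arrow of $\Q$ is a supremum of $\kappa$-Lindel\"of arrows. This bound is optimal for every $\kappa$, already among locales; in particular, countable matrices do not always suffice. We also determine all the bases over which such a description is possible.
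}\end{quote}

\section{Introduction}

An order is a relation that is idempotent and reflexive. Idempotence alone already gives a rich theory: it holds for the strict order of the rationals, and idempotent relations present exactly the completely distributive lattices [Raney, 1953; Rosebrugh and Wood, 1994]. With truth values in a small quantaloid $\Q$, an idempotent relation becomes an idempotent matrix, also called a {\em regular $\Q$-semicategory}. These are the objects of a quantaloid $\RSDist(\Q)$, and they present exactly the projective $\Q$-modules [Stubbe, 2007].

To define ordered sheaves on $\Q$, [Stubbe, 2005c] retains only the {\em totally} regular semicategories, in which each endo-hom-arrow acts as a local identity. The Cauchy complete ones form a locally ordered category $\Ord(\Q)$ and a quantaloid $\Idl(\Q)$, and the main results of that paper are
$$\Ord(\Q)\simeq\Map(\Idl(\Q))\simeq\Cat\cc(\Idm(\Q)),\qquad\Idl(\Q)\simeq\Dist(\Idm(\Q)),$$
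where $\Idm(\Q)$ is the quantaloid of idempotents of $\Q$. For a locale this links the work of [Walters, 1981] with that of [Borceux and Cruciani, 1998]. Total regularity excludes the strict order of the rationals, but it is argued there to be necessary for a good Cauchy completion.

We show that the hypothesis can be dropped. Every regular $\Q$-semicategory has a Cauchy completion with the expected universal property (\ref{completion}). For the locally ordered category $\RSCat\cc(\Q)$ of complete objects we then obtain (\ref{main})
$$\RSCat\cc(\Q)\simeq\Map(\RSDist(\Q))\simeq\Cat\cc(\Idm_\kappa(\Q)),\qquad\RSDist(\Q)\simeq\Dist(\Idm_\kappa(\Q)).$$
The small quantaloid $\Idm_\kappa(\Q)$ consists of the idempotent matrices of size at most $\kappa$, and the cardinal $\kappa$ can be read off from the hom-lattices of $\Q$. Matrices of size $1$ give back Stubbe's base.

It is natural to hope that $\kappa=\aleph_0$ always works, since a projective module over a ring is a direct sum of countably generated ones [Kaplansky, 1958]. It does work for continuous hom-lattices, for complete Boolean algebras and for metrizable spaces. In general it does not: for every infinite $\kappa$ there is a locale for which our bound is $\kappa$ and no smaller cardinal will do (\ref{optimal}). To exclude all equivalences, and not only the canonical one, we prove a converse of the change of base which lists all possible bases, both for $\RSCat\cc(\Q)$ and for $\Ord(\Q)$ (\ref{bases}).

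Several ingredients have a history. Our completion adapts to semicategories the category of couples of [Isbell, 1966]. The formal part of the change of base is the calculus of collages of [Carboni, Kasangian and Walters, 1987]; compare the principally generated modules of [Heymans and Stubbe, 2009]. Recovering distributors from cospans is an idea of [Street, 1980], which we adapt to Cauchy complete objects. For $\Q=\two$ our upper bound goes back to the interpolation argument of [Raney, 1953], and [Efimov, 2024] has an analogue for dualizable stable $\infty$-categories. The closest recent result is that of [Ramzi, 2024]: the dualizable modules over a presentably symmetric monoidal $\infty$-category, with internal left adjoints, form a presentable $\infty$-category, with a bound on its rank. For commutative quantales, the existence of some bound $\kappa$ should be regarded as implicit there. Our upper bound requires neither commutativity nor any compactness of identities or composites. To our knowledge the completion theorem and the matching lower bound are new even for locales.

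\section{Background}

Unproved facts in this section are from [Stubbe, 2005a, 2005b]. Throughout, $\Q$ and $\R$ are small quantaloids, and the axiom of choice is assumed.

\subsection*{Quantaloids and matrices}

We write composition as juxtaposition and $0$ for bottom arrows. A {\em map} in a quantaloid $\K$ is an arrow $f$ with a right adjoint $f^*$. The maps form a locally ordered category $\Map(\K)$. We have $ff^*f=f$ and $f^*ff^*=f^*$, and also
$$fx\leq y\iff x\leq f^*y,\qquad xf^*\leq y\iff x\leq yf.$$
The quantaloid $\Idm(\K)$ has the idempotents of $\K$ as objects; its arrows $e\to e'$ are the arrows $u$ with $e'u=u=ue$.

The objects of $\Matr(\Q)$ are the sets $I$ whose elements $i$ carry a type $ti\in\Q_0$. An arrow $I\to J$ is a matrix of $\Q$-arrows $\Phi(j,i)\colon ti\to tj$. Suprema are elementwise, and $(\Psi\Phi)(k,i)=\bigvee_j\Psi(k,j)\Phi(j,i)$.

\subsection*{Categories and regular semicategories}

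A {\em regular $\Q$-semicategory} $\A$ is an idempotent matrix on a typed set $\A_0$ of objects. We put $\RSDist(\Q)=\Idm(\Matr(\Q))$, and call its arrows $\A\dist\B$ {\em regular semidistributors}. This quantaloid has direct sums, and its idempotents split. An idempotent $e$ of $\Q$ gives a one-object regular semicategory $*_e$, and we write $*_X$ when $e=1_X$.

A {\em semifunctor} $F\colon\A\to\B$ is a type-preserving function on objects with $\A(a',a)\leq\B(Fa',Fa)$. It is {\em regular} if $\B(-,F-)$ and $\B(F-,-)$ are regular semidistributors, and these then form an adjoint pair. Regular semifunctors form a locally ordered category $\RSCat(\Q)$, and $F\mapsto\B(-,F-)$ is a functor to $\Map(\RSDist(\Q))$ which preserves and reflects the local order. A map of the form $\B(-,F-)$ is said to {\em converge} to $F$.

A {\em $\Q$-category} is a regular semicategory with $1_{ta}\leq\A(a,a)$ for all $a$. The $\Q$-categories span a full subquantaloid $\Dist(\Q)$, which has direct sums and in which monads split. For the Cauchy complete categories there is a biequivalence
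\begin{equation}\label{catcc}
\Cat\cc(\Q)\simeq\Map(\Dist(\Q)).
\end{equation}

\subsection*{Total regularity}

An object $a$ of a regular semicategory $\A$ is {\em stable} if $\A(-,a)\A(a,a)=\A(-,a)$ and $\A(a,a)\A(a,-)=\A(a,-)$. When all its objects are stable, $\A$ is {\em totally regular}; such objects span $\TRSDist(\Q)$. The completion $\A\cc$ of [Stubbe, 2005c] has as objects the maps $\phi\colon *_e\dist\A$, and $\A\cc(\phi',\phi)=\phi'^*\phi$. That paper proves
\begin{equation}\label{stubbe}
\begin{gathered}
\Idl(\Q)\simeq\TRSDist(\Q)\simeq\Dist(\Idm(\Q)),\\
\Ord(\Q)\simeq\Map(\Idl(\Q))\simeq\Cat\cc(\Idm(\Q)).
\end{gathered}
\end{equation}

\section{Cauchy completion}

\subsection*{Couples}

The next definition is Stubbe's, with the word `totally' deleted.

\begin{definition}
A regular $\Q$-semicategory $\A$ is {\em Cauchy complete} if every map $\B\dist\A$ in $\RSDist(\Q)$ converges. Such objects span the full sub-2-category $\RSCat\cc(\Q)$ of $\RSCat(\Q)$.
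\end{definition}

The notations $\Cat\cc$ and $\Ord$ keep their usual meaning, in which only maps out of categories, respectively totally regular semicategories, are tested.

An object $a$ gives a column $\A(-,a)$ and a row $\A(a,-)$. In general these need not be adjoint, but the counit inequality always holds. So we keep only that inequality.

\begin{definition}
A {\em couple} of type $X$ on $\A$ is a pair $x=(\phi_x,\psi_x)$ of regular semidistributors $\phi_x\colon *_X\dist\A$ and $\psi_x\colon\A\dist *_X$ such that $\phi_x\psi_x\leq\A$. The couples $ka=(\A(-,a),\A(a,-))$, for $a\in\A_0$, are called {\em representable}.
\end{definition}

\begin{proposition}\label{envelope}
The couples on a regular $\Q$-semicategory $\A$ are the objects of a regular $\Q$-semicategory $\oA$, with $\oA(y,x)=\psi_y\phi_x$. The function $k\colon\A\to\oA$ is a fully faithful regular semifunctor, and it induces an isomorphism in $\RSDist(\Q)$.
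\end{proposition}
\proof
The couples form a set because $\Q$ is small. Let $P$ be the matrix with columns $\phi_x$, and $P'$ the matrix with rows $\psi_x$. By definition $\A P=P$, $P'\A=P'$ and $P'P=\oA$. Moreover $PP'=\bigvee_x\phi_x\psi_x=\A$: every term is below $\A$, and the representable couples already contribute $\A\A=\A$. Hence
$$\oA\,\oA=P'\A P=\oA,\qquad P\oA=\A P=P,\qquad\oA P'=P'\A=P'.$$
So $\oA$ is regular, and $P\colon\oA\dist\A$ is an isomorphism with inverse $P'$. Finally $\oA(x,ka)=\psi_x(a)$ and $\oA(ka,x)=\phi_x(a)$. This says that $\oA(-,k-)=P'$ and $\oA(k-,-)=P$, and in particular $\oA(ka',ka)=\A(a',a)$.
\endofproof

\begin{proposition}\label{representable}
A regular $\Q$-semicategory $\A$ is Cauchy complete if and only if every couple on it is representable.
\end{proposition}
\proof
If $\A$ is Cauchy complete, the isomorphism $P$ converges to some $G\colon\oA\to\A$. Thus $P=\A(-,G-)$, and $P'=\A(G-,-)$ by uniqueness of right adjoints. So $x=kGx$ for every couple $x$.

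Conversely, let $\Phi\colon\B\dist\A$ be a map. For $b\in\B_0$, the counit shows that $(\Phi(-,b),\Phi^*(b,-))$ is a couple; choose an object $Fb$ representing it. The unit gives
$$\B(b',b)\leq\Phi^*(b',-)\Phi(-,b)=\A(Fb',-)\A(-,Fb)=\A(Fb',Fb).$$
So $F$ is a semifunctor. It is regular because $\A(-,F-)=\Phi$ and $\A(F-,-)=\Phi^*$, and $\Phi$ converges to it.
\endofproof

\subsection*{Universality}

\begin{theorem}\label{completion}
For every regular $\Q$-semicategory $\A$, the semicategory $\oA$ is Cauchy complete, and $k\colon\A\to\oA$ is a reflection of $\A$ into $\RSCat\cc(\Q)$. There is a biequivalence
$$\RSCat\cc(\Q)\simeq\Map(\RSDist(\Q)).$$
\end{theorem}
\proof
Let $(\phi,\psi)$ be a couple on $\oA$. Since $P\phi\psi P'\leq P\oA P'=\A$, the pair $x=(P\phi,\psi P')$ is a couple on $\A$. It represents $(\phi,\psi)$, because $\oA(-,x)=P'P\phi=\phi$ and $\oA(x,-)=\psi P'P=\psi$. So $\oA$ is Cauchy complete by \ref{representable}.

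For a Cauchy complete $\B$ and any $\C$, the function $F\mapsto\B(-,F-)$ is an equivalence from $\RSCat(\Q)(\C,\B)$ to the ordered set of maps $\C\dist\B$. As $k$ induces an isomorphism, composition with $k$ is therefore an equivalence $\RSCat(\Q)(\oA,\B)\to\RSCat(\Q)(\A,\B)$. For the same reasons, $\RSCat\cc(\Q)\to\Map(\RSDist(\Q))$ is locally an equivalence and essentially surjective.
\endofproof

The earlier completion is the stable part of this one.

\begin{proposition}\label{stablepart}
For a totally regular $\A$, the function $\phi\mapsto(\phi,\phi^*)$ sends $\A\cc$ onto the stable objects of $\oA$, and preserves hom-arrows.
\end{proposition}
\proof
Let $x=(\phi,\psi)$ be a couple and $e=\oA(x,x)=\psi\phi$. We have $\oA(-,x)=P'\phi$ and $\oA(x,-)=\psi P$, with $P$ invertible. So $x$ is stable exactly when $\phi e=\phi$ and $e\psi=\psi$. In that case $e$ is idempotent, and $\phi\colon *_e\dist\A$ has right adjoint $\psi$. Conversely, both equations hold for an adjoint pair. The formulas for the hom-arrows agree.
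\endofproof

\section{Change of base}

\subsection*{Covering}

\begin{definition}
A full subquantaloid $\G$ of a quantaloid $\K$ {\em covers} an object $A$ if $1_A=\bigvee\phi\phi^*$, where $\phi$ ranges over the maps from objects of $\G$ to $A$.
\end{definition}

Covering is invariant under isomorphism. It is also transitive, since maps compose: if $\G$ covers all objects of $\G'$ and $\G'$ covers $A$, then $\G$ covers $A$.

\begin{proposition}\label{flatten}
For a small full subquantaloid $\G$ of $\RSDist(\Q)$, there is a fully faithful homomorphism $\Gamma\colon\Dist(\G)\to\RSDist(\Q)$ whose essential image consists of the objects covered by $\G$.
\end{proposition}
\proof
A matrix over $\G$ is a block matrix over $\Q$. Let $\Gamma$ forget the division into blocks. Thus a $\G$-category $\C$ gives a regular $\Q$-semicategory $\Gamma\C$, whose objects are the pairs $(c,g)$ with $g$ an object of the semicategory $tc$, and whose hom-arrows are the $\C(c',c)(g',g)$. Clearly $\Gamma$ preserves composition, identities and suprema, and is faithful.

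The blocks of any $\Theta\colon\Gamma\C\dist\Gamma\D$ satisfy
$$\Theta(d,c)=\bigvee_{d',c'}\D(d,d')\Theta(d',c')\C(c',c).$$
So $\Theta(d,c)$ is unchanged by composition with $td$ on the left and with $tc$ on the right, that is, it is an arrow of $\G$. The same equation shows that the blocks form a distributor. Hence $\Gamma$ is full.

In $\Dist(\G)$ we have $\C(-,c)\dashv\C(c,-)$ and $\bigvee_c\C(-,c)\C(c,-)=\C$. Since $\Gamma(*_{tc})=tc$, it follows that $\G$ covers $\Gamma\C$. Conversely, suppose that $\G$ covers $\A$. The maps $\phi$ from objects of $\G$ to $\A$, typed by their domains, form a $\G$-category with $\C(\phi',\phi)=\phi'^*\phi$. Let $S$ be the block row of all these $\phi$, and $S'$ the block column of the $\phi^*$. Then $SS'=\A$, $S'S=\Gamma\C$, $\A S=S$ and $S'\A=S'$. As in \ref{envelope}, $S$ is an isomorphism $\Gamma\C\cong\A$.
\endofproof

For $\G=\Idm(\Q)$, every $\Gamma\C$ is totally regular, and every totally regular $\A$ is of this form: give $a$ the type $\A(a,a)$. This recovers the change of base in (\ref{stubbe}). To go further we must find a small $\G$ that covers {\em all} regular semicategories.

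\begin{lemma}\label{semifunctors}
Let $\A$ be regular. Suppose that each $\A(a',a)$ is the supremum of the arrows $\B(b',b)$ for which $\B\in\G$ and some semifunctor $F\colon\B\to\A$, not necessarily regular, has $Fb'=a'$ and $Fb=a$. Then $\G$ covers $\A$.
\end{lemma}
\proof
For such an $F$, the matrices $\Phi=\A(-,F-)\B$ and $\Psi=\B\A(F-,-)$ are regular semidistributors. We have $\Psi\Phi=\B\A(F-,F-)\B\geq\B$ and
$$\Phi\Psi=\A(-,F-)\B\A(F-,-)\leq\A(-,F-)\A(F-,F-)\A(F-,-)\leq\A.$$
So $\Phi\dashv\Psi$. Moreover $\Phi\Psi\geq\A(-,Fb')\B(b',b)\A(Fb,-)$ for all $b',b$. By hypothesis, the supremum of all these lower bounds is $\A\A\A=\A$.
\endofproof

\subsection*{Idempotent matrices of bounded size}

For a cardinal $\kappa\geq1$, let $\Idm_\kappa(\Q)$ be the full subquantaloid of $\RSDist(\Q)$ on the semicategories whose set of objects is a non-empty subset of $\kappa$. It is small, and $\Idm_1(\Q)=\Idm(\Q)$. Let $M_\kappa(\Q)$ be the quantale of all square matrices on the typed set $\Q_0\times\kappa$.

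\begin{lemma}\label{interpolation}
Let $\A$ be regular and $\kappa$ infinite. Let $W$ be a set of triples $(a',w,a)$, with $w\leq\A(a',a)$, such that:
\begin{enumerate}
\item $\A(a',a)=\bigvee\{w\mid(a',w,a)\in W\}$ for all $a',a$;
\item for each $(a',w,a)\in W$ there are at most $\kappa$ pairs of triples $(a',u_j,y_j)$, $(y_j,v_j,a)$ in $W$ with $w\leq\bigvee_ju_jv_j$.
\end{enumerate}
Then $\Idm_\kappa(\Q)$ covers $\A$.
\end{lemma}
\proof
Choose a family as in (2) for each triple. Starting from a given $(a',w,a)\in W$, and closing under these choices in $\omega$ steps, we obtain a subset $W'\subseteq W$ with at most $\kappa$ elements. Let $Y$ be the set of objects occurring in $W'$, and define a matrix on $Y$ by
$$C(y',y)=\bigvee\{u\mid(y',u,y)\in W'\}.$$
Then $C\leq C^2$ by construction. So $\B=\bigvee_{n\geq1}C^n$ satisfies $\B\B=\bigvee_{n\geq2}C^n=\B$: it is a regular semicategory with at most $\kappa$ objects. Every $C^n$ is below the restriction of $\A$ to $Y$, so the inclusion $\B\to\A$ is a semifunctor. Also $w\leq\B(a',a)$. By (1), we may apply \ref{semifunctors}.
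\endofproof

\begin{definition}
Let $\kappa$ be infinite. An arrow $w$ of $\Q$ is {\em $\kappa$-Lindel\"of} if, whenever $w\leq\bigvee S$, there is a subset $S'\subseteq S$ with at most $\kappa$ elements such that $w\leq\bigvee S'$. The quantaloid $\Q$ is {\em locally $\kappa$-Lindel\"of} if each of its arrows is a supremum of $\kappa$-Lindel\"of arrows.
\end{definition}

If a hom-lattice has a sup-dense subset $D$ with at most $\kappa$ elements, then all its elements are $\kappa$-Lindel\"of. Indeed, for each $d\in D$ lying below some member of $S$, choose one such member; the chosen members have the same supremum as $S$. In particular, {\em every small quantaloid is locally $\kappa$-Lindel\"of for some $\kappa$}.

\begin{theorem}\label{main}
Let $\Q$ be a small quantaloid, and $\kappa$ an infinite cardinal for which $\Q$ is locally $\kappa$-Lindel\"of. There are equivalences of quantaloids
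$$\RSDist(\Q)\simeq\Dist(\Idm_\kappa(\Q))\simeq\Idl(M_\kappa(\Q))$$
and biequivalences of locally ordered categories
$$\RSCat\cc(\Q)\simeq\Cat\cc(\Idm_\kappa(\Q))\simeq\Ord(M_\kappa(\Q)).$$
\end{theorem}
\proof
Given a regular $\A$, let $W$ consist of the triples $(a',w,a)$ in which $w\leq\A(a',a)$ is $\kappa$-Lindel\"of. Condition (1) of \ref{interpolation} holds by hypothesis. For $(a',w,a)\in W$, regularity gives
$$w\leq\bigvee_y\A(a',y)\A(y,a)=\bigvee\{uv\mid(a',u,y),(y,v,a)\in W\},$$
and at most $\kappa$ of the terms $uv$ are needed. This is condition (2). So $\Idm_\kappa(\Q)$ covers every object, and \ref{flatten} gives the first equivalence.

The quantaloid $\Idm(M_\kappa(\Q))$ is the full subquantaloid of $\RSDist(\Q)$ on the semicategories with object set $\Q_0\times\kappa$. Each object of $\Idm_\kappa(\Q)$ is isomorphic to one of these, by adding zero rows and columns. So $\Idm(M_\kappa(\Q))$ also covers every object, and \ref{flatten} and (\ref{stubbe}) give the second equivalence. For the biequivalences, pass to maps and use \ref{completion}, (\ref{catcc}) and (\ref{stubbe}).
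\endofproof

\begin{example}
If the hom-lattices of $\Q$ are continuous, one may take $\kappa=\aleph_0$. Indeed, given $u\ll w$, interpolate $u\ll u_1\ll u_2\ll\cdots\ll w$; then $\bigvee_nu_n$ is $\aleph_0$-Lindel\"of and lies between $u$ and $w$. This applies to finite quantaloids, to Lawvere's quantale $[0,\infty]$ and to locally compact locales.
\end{example}

\begin{example}\label{metric}
The conclusion of \ref{main} also holds with $\kappa=\aleph_0$ for a complete Boolean algebra, and for the locale of opens of a metrizable space. In both cases, for every family $(w_y)_y$ there are $d_{n,y}\leq w_y$ ($n\in\mathbb{N}$) such that $\bigvee_{n,y}d_{n,y}=\bigvee_yw_y$ and $d_{n,y}\wedge d_{n,y'}=0$ for $y\neq y'$. In the first case, well-order the family and subtract the earlier terms. In the second, use that open covers of metrizable spaces have $\sigma$-discrete open refinements [Stone, 1948].

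By \ref{envelope} and \ref{completion} it suffices to cover a Cauchy complete $\A$. Fix $a',a$ and take $w_y=\A(a',y)\wedge\A(y,a)$. By disjointness,
$$\phi_n=\bigvee_y\A(-,y)\wedge d_{n,y}\quad\mbox{and}\quad\psi_n=\bigvee_yd_{n,y}\wedge\A(y,-)$$
form a couple. If $y_n$ represents it, then $\A(a',y_n)\wedge\A(y_n,a)\geq\bigvee_yd_{n,y}$. So $\A(a',a)\leq\bigvee_n\A(a',y_n)\wedge\A(y_n,a)$, and \ref{interpolation} applies to the set of all triples $(a',\A(a',a),a)$.
\end{example}

\begin{example}\label{dyadic}
For $\Q=\two$, let $\D$ be the strict order on the dyadic rationals in $[0,1]$. If $\A(a',a)=1$, repeated interpolation gives a semifunctor $\D\to\A$ sending $0$ to $a'$ and $1$ to $a$. So $\D$ alone covers every object. Under the equivalence of $\RSDist(\two)$ with completely distributive lattices and sup-morphisms [Rosebrugh and Wood, 1994], $\D$ corresponds to $[0,1]$. Hence $\RSDist(\two)\simeq\Dist(E)$, where $E$ is the quantale of sup-endomorphisms of $[0,1]$. This is a form of Raney's theorem.
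\end{example}

\section{The possible bases}

We now show that \ref{flatten} accounts for every change of base. The reason is that the quantaloids in question can be rebuilt from their maps.

Let $\K$ be a quantaloid with finite direct sums in which monads split. For a finite family of maps $m_j\colon X_j\to C$, call $(m_i^*m_j)_{i,j}$ its {\em matrix}, and call the family {\em dense} if $\bigvee_jm_jm_j^*=1_C$.

\begin{lemma}\label{collage}
\begin{enumerate}
\item Every finite matrix $(t_{ij}\colon X_j\to X_i)$ with $1\leq t_{ii}$ and $t_{ij}t_{jl}\leq t_{il}$ is the matrix of a dense family.
\item If $(m_j)$ is dense, a family of maps $(h_j)$ factors through it by a map, necessarily unique, if and only if $m_i^*m_j\leq h_i^*h_j$ for all $i,j$.
\item A finite family of maps is dense if and only if it is jointly epic in $\Map(\K)$.
\end{enumerate}
\end{lemma}
\proof
(1) The matrix is a monad on $\bigoplus_jX_j$. Split it as $uf$ with $fu=1$. Then $f\dashv u$, and the composites of $f$ with the injections form the required family.

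(2) If $h_j=hm_j$ with $h$ a map, then $h_i^*h_j=m_i^*h^*hm_j\geq m_i^*m_j$, and density forces $h=\bigvee_jh_jm_j^*$. Conversely, assume the inequalities, and put $h=\bigvee_jh_jm_j^*$ and $h'=\bigvee_jm_jh_j^*$. Then $h_j\leq hm_j\leq\bigvee_ih_ih_i^*h_j\leq h_j$. Also $hh'=\bigvee_jh_jh_j^*\leq1$ and $h'h\geq\bigvee_{i,j}m_im_i^*m_jm_j^*=1$. So $h$ is a map.

(3) Dense families are clearly jointly epic. Conversely, put $c=\bigvee_jm_jm_j^*$, so that $c\leq1$ and $cm_j=m_j$. By (1) there are maps $r,s$ out of $C$ with $r^*r=1=s^*s$ and $r^*s=c=s^*r$. Now $rm_j=rr^*sm_j\leq sm_j$, and symmetrically. If $(m_j)$ is jointly epic, it follows that $r=s$ and so $c=1$.
\endofproof

\begin{proposition}\label{reconstruction}
Let $\K$ and $\cL$ be quantaloids with finite direct sums in which monads split. If $\Map(\K)$ and $\Map(\cL)$ are biequivalent, then $\K$ and $\cL$ are equivalent.
\end{proposition}
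\proof
For a cospan of maps $\sigma=(f\colon A\to C,\ g\colon B\to C)$, put $\val{\sigma}=g^*f\colon A\to B$. Every arrow of $\K$ has this form: apply \ref{collage}(1) to a triangular matrix with identities on the diagonal. The cospan $\iota_A=(1_A,1_A)$ gives $1_A$. We describe composition and order within $\Map(\K)$.

Let $\tau=(h\colon B\to D,\ l\colon B'\to D)$ be a second cospan. Take a dense pair $(p,q)$, with domains $C$ and $D$, such that
$$p^*p=1,\qquad q^*q=1,\qquad p^*q=0,\qquad q^*p=hg^*.$$
For maps $p',q'$, the inequality $q'h\leq p'g$ is equivalent to $hg^*\leq q'^*p'$. So by \ref{collage}(2), $(p,q)$ is the universal pair of maps with $qh\leq pg$. Put $\tau\cdot\sigma=(pf,ql)$. Then $\val{\tau\cdot\sigma}=l^*hg^*f=\val{\tau}\val{\sigma}$. The matrix of $\tau\cdot\sigma$ has diagonal entries $f^*f$ and $l^*l$, and its remaining entry is $0$.

It follows that the matrix of $N\sigma=\iota_B\cdot(\sigma\cdot\iota_A)$ has identities on the diagonal, and off-diagonal entries $\val{\sigma}$ and $0$. We claim that, for cospans $\sigma,\sigma'$ from $A$ to $B$,
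\begin{quote}
$\val{\sigma}\leq\val{\sigma'}$ if and only if $N\sigma'$ factors through every jointly epic cospan through which $N\sigma$ factors.
\end{quote}
The forward implication follows from \ref{collage}(2) and (3). For the converse, use a dense pair with the same matrix as $N\sigma$.

The local orders of $\Map(\K)$ and $\Map(\cL)$ are antisymmetric, so a biequivalence $H$ between them is an equivalence of order-enriched categories. It preserves the universal pairs above, and it preserves and reflects joint epimorphy and factorizations. Every cospan from $HA$ to $HB$ is isomorphic to some $H\sigma$. Therefore $\val{\sigma}\mapsto\val{H\sigma}$ is a well-defined functor $\K\to\cL$. It is essentially surjective and an order isomorphism on each hom-lattice, hence an equivalence of quantaloids.
\endofproof

\begin{theorem}\label{bases}
Let $\K$ be $\RSDist(\Q)$ or $\Idl(\Q)$, so that $\Map(\K)$ is biequivalent to $\RSCat\cc(\Q)$ or $\Ord(\Q)$ respectively. For a small quantaloid $\R$, the following are equivalent:
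\begin{enumerate}
\item $\Cat\cc(\R)$ and $\Map(\K)$ are biequivalent;
\item $\Dist(\R)$ and $\K$ are equivalent;
\item $\R$ is equivalent to a small full subquantaloid of $\K$ that covers every object of $\K$.
\end{enumerate}
\end{theorem}
\proof
By (\ref{catcc}) and \ref{reconstruction}, (1) and (2) are equivalent. The objects $*_X$ span a copy of $\R$ in $\Dist(\R)$ which covers every object, so (2) implies (3). For $\K=\RSDist(\Q)$, the converse is \ref{flatten}. In the other case, identify $\K$ with the full subquantaloid of $\RSDist(\Q)$ on the objects covered by $\Idm(\Q)$. By transitivity, a subquantaloid as in (3) covers exactly these objects, and \ref{flatten} applies again.
\endofproof

\begin{corollary}\label{criterion}
For a cardinal $\mu\geq1$, if $\Dist(\Idm_\mu(\Q))\simeq\RSDist(\Q)$ or $\Cat\cc(\Idm_\mu(\Q))\simeq\RSCat\cc(\Q)$ in any way, then $\Idm_\mu(\Q)$ covers every regular $\Q$-semicategory.
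\end{corollary}
\proof
By \ref{bases}, either hypothesis implies that idempotents split in $\Dist(\Idm_\mu(\Q))$. By \ref{flatten}, they then split in the full subquantaloid of objects covered by $\Idm_\mu(\Q)$. That subquantaloid contains the discrete category on any typed set. A regular $\A$ splits an idempotent on the discrete category on $\A_0$, and splittings are unique up to isomorphism. So $\A$ is covered.
\endofproof

\section{Optimality of the bound}

\subsection*{Finite matrices}

\begin{proposition}\label{finite}
Over a commutative quantale $\Q$ with $0\neq1$, there is a non-zero regular semicategory $\A$ such that every map into $\A$ from a finite regular semicategory is zero.
\end{proposition}
\proof
Let $\A$ be the matrix $\D$ of \ref{dyadic}, read in $\Q$. Let $\Phi\colon\B\dist\A$ be a map, where $\B$ has $n\geq1$ objects. By commutativity,
$$\B(b,b)\leq\bigvee_x\Phi^*(b,x)\Phi(x,b)=\bigvee_x\Phi(x,b)\Phi^*(b,x)\leq\bigvee_x\A(x,x)=0.$$
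Each product $\B(b_0,b_1)\cdots\B(b_{n-1},b_n)$ repeats an object, so it has a segment below some $\B(b,b)$. Hence $\B=\B^n=0$ and $\Phi=\Phi\B=0$.
\endofproof

\subsection*{The generic dense order}

Now let $\kappa$ be uncountable. Let $Z_\kappa$ be the set of all dense linear orders on $\kappa$; we write $<_p$ for the order $p\in Z_\kappa$. Give $Z_\kappa$ the topology generated by the sets
$$\A(x,z)=\{p\in Z_\kappa\mid x<_pz\}\qquad(x,z\in\kappa),$$
and let $\Omega_\kappa$ be its locale of opens. A basic open consists of the points extending a given linear order on a finite subset of $\kappa$. There are $\kappa$ basic opens, so $\Omega_\kappa$ is locally $\kappa$-Lindel\"of.

Every infinite set $K$ carries a dense linear order without endpoints that extends a prescribed order on a finite subset. Indeed, well-order $K$ and transport the lexicographic order of $K\times\mathbb{Q}$ along a suitable bijection. In particular, all basic opens are non-empty. By transitivity and density, $\A$ is a regular $\Omega_\kappa$-semicategory, and it is not zero.

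The next lemma says that each couple on $\A$ is controlled by countably many objects.

\begin{lemma}\label{delta}
Let $(U_x)_{x\in\kappa}$ and $(V_z)_{z\in\kappa}$ be opens with $U_x\cap V_z\subseteq\A(x,z)$ for all $x,z$. There is a countable $T\subseteq\kappa$ such that, whenever $p\in U_x\cap V_z$, some $t\in T$ satisfies $x\leq_pt\leq_pz$.
\end{lemma}
\proof
Suppose not. By recursion on $\alpha<\omega_1$, choose $x_\alpha$, $z_\alpha$, a point $p_\alpha\in U_{x_\alpha}\cap V_{z_\alpha}$ and a finite set $F_\alpha\supseteq\{x_\alpha,z_\alpha\}$ such that:
\begin{itemize}
\item the closed interval $[x_\alpha,z_\alpha]$ of the order $p_\alpha$ misses the countable set $\bigcup_{\beta<\alpha}F_\beta$;
\item every point that agrees with $p_\alpha$ on $F_\alpha$ lies in $U_{x_\alpha}\cap V_{z_\alpha}$.
\end{itemize}
By the $\Delta$-system lemma [Kunen, 1980], there is an uncountable set of indices for which all intersections $F_\alpha\cap F_\beta$ with $\alpha\neq\beta$ equal one finite set $R$. Discard the least of these indices. For each remaining $\alpha$, the interval $[x_\alpha,z_\alpha]$ misses $R$. So $x_\alpha$ and $z_\alpha$ lie in the same gap of $R$ for the order $p_\alpha$, where the two unbounded gaps are included.

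There are only finitely many orders on $R$, each with finitely many gaps. So two different indices $\alpha,\beta$ give the same order and the same gap. Order $F_\alpha\cup F_\beta$ by keeping the order of $R$ and listing, in each gap, first the elements of $F_\beta\setminus R$ as ordered by $p_\beta$, then those of $F_\alpha\setminus R$ as ordered by $p_\alpha$. Extend this order to a point $p$.

Then $p$ agrees with $p_\alpha$ on $F_\alpha$ and with $p_\beta$ on $F_\beta$. So $p\in U_{x_\alpha}\cap V_{z_\beta}$, and therefore $x_\alpha<_pz_\beta$. But $z_\beta<_px_\alpha$ by construction, a contradiction.
\endofproof

\begin{proposition}\label{generic}
If a regular $\Omega_\kappa$-semicategory $\B$ has fewer than $\kappa$ objects, then every map $\Phi\colon\B\dist\A$ is zero.
\end{proposition}
\proof
The matrix $\Theta=\Phi\Phi^*$ is idempotent and below $\A$, and
$$\Theta(x,z)=\bigcup_{b\in\B_0}\Phi(x,b)\cap\Phi^*(b,z).$$
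For each $b$, apply \ref{delta} to $U_x=\Phi(x,b)$ and $V_z=\Phi^*(b,z)$. Let $T$ be the union of the resulting countable sets. Then $|T|<\kappa$, and whenever $p\in\Theta(x,z)$, the interval $[x,z]$ of $p$ meets $T$.

Suppose that some $\Theta(x,z)$ is non-empty. It contains all points extending some linear order on a finite set $F\supseteq\{x,z\}$. Let $K$ be the union of $F$ and a countably infinite subset of $\kappa\setminus T$. Put dense linear orders without endpoints on $K$ and on $\kappa\setminus K$, the first extending the given order on $F$, and place $K$ below $\kappa\setminus K$. This defines a point $p\in\Theta(x,z)$ whose interval $[x,z]$ lies in $K$. That interval thus contains at most $|F|$ elements of $T$.

Take $n>|F|$. Since $\Theta=\Theta^{2n}$, there are $x=y_0,y_1,\dots,y_{2n}=z$ with $p\in\Theta(y_i,y_{i+1})$ for all $i<2n$. As $\Theta\leq\A$, this sequence is strictly increasing for $p$. The $n$ intervals $[y_{2i},y_{2i+1}]$, for $0\leq i<n$, are disjoint, lie in $[x,z]$, and each meet $T$. This is a contradiction. So $\Theta=0$ and $\Phi=\Theta\Phi=0$.
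\endofproof

\begin{theorem}\label{optimal}
For every infinite cardinal $\kappa$ there is a locally $\kappa$-Lindel\"of locale $\Omega$ such that, for every cardinal $\mu$ with $1\leq\mu<\kappa$, the quantaloid $\Dist(\Idm_\mu(\Omega))$ is not equivalent to $\RSDist(\Omega)$, and $\Cat\cc(\Idm_\mu(\Omega))$ is not biequivalent to $\RSCat\cc(\Omega)$. One can take for $\Omega$ the opens of a zero-dimensional Hausdorff space of weight at most $\kappa$.
\end{theorem}
\proof
Take $\Omega=\two$ if $\kappa=\aleph_0$, and $\Omega=\Omega_\kappa$ otherwise. The sets $\A(x,z)$ are clopen and separate the points of $Z_\kappa$. By \ref{finite} or \ref{generic}, there is a regular semicategory which $\Idm_\mu(\Omega)$ does not cover. Now apply \ref{criterion}.
\endofproof

\subsection*{Comments}

{\bf (1)} It is shown in [Stubbe, 2005c] that the construction $\A\cc$ always gives a totally regular result, so that $\A$ can embed in it only if $\A$ is totally regular. This is consistent with \ref{completion}: by \ref{stablepart}, that construction sees only the stable couples.

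\medskip\noindent
{\bf (2)} The extension is a proper one. By \ref{finite} and \ref{criterion}, $\Ord(\Q)$ and $\RSCat\cc(\Q)$ are not biequivalent for any commutative quantale with $0\neq1$. Nevertheless, by \ref{main}, $\RSCat\cc(\Q)$ is always the category of orders, in Stubbe's sense, over a matrix quantale.

\medskip\noindent
{\bf (3)} The bound in \ref{main} is optimal as a bound for all locally $\kappa$-Lindel\"of quantaloids. A particular $\Q$ may allow a smaller cardinal, as in \ref{metric}, and we do not give a formula for the least one in each individual case.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{6mm}\setlength{\itemindent}{-6mm}\setlength{\itemsep}{0pt}}
\item F. Borceux and R. Cruciani [1998], Skew $\Omega$-sets coincide with $\Omega$-posets, {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 39.
\item A. Carboni, S. Kasangian and R. F. C. Walters [1987], An axiomatics for bicategories of modules, {\em J. Pure Appl. Algebra} 45.
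\item A. I. Efimov [2024], K-theory and localizing invariants of large categories, arXiv:2405.12169.
\item H. Heymans and I. Stubbe [2009], On principally generated quantaloid-modules in general, and skew local homeomorphisms in particular, {\em Ann. Pure Appl. Logic} 161.
\item J. R. Isbell [1966], Structure of categories, {\em Bull. Amer. Math. Soc.} 72.
\item I. Kaplansky [1958], Projective modules, {\em Ann. of Math.} 68.
\item K. Kunen [1980], {\em Set theory: an introduction to independence proofs}, North-Holland.
\item M. Ramzi [2024], Dualizable presentable $\infty$-categories, arXiv:2410.21537.
\item G. N. Raney [1953], A subdirect-union representation for completely distributive complete lattices, {\em Proc. Amer. Math. Soc.} 4.
\item R. Rosebrugh and R. J. Wood [1994], Constructive complete distributivity IV, {\em Appl. Categ. Structures} 2.
\item A. H. Stone [1948], Paracompactness and product spaces, {\em Bull. Amer. Math. Soc.} 54.
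\item R. Street [1980], Fibrations in bicategories, {\em Cahiers Topologie G\'eom. Diff\'erentielle} 21.
\item I. Stubbe [2005a], Categorical structures enriched in a quantaloid: categories, distributors and functors, {\em Theory Appl. Categ.} 14; arXiv:math/0409473.
\item I. Stubbe [2005b], Categorical structures enriched in a quantaloid: regular presheaves, regular semicategories, {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 46; arXiv:math/0409475.
\item I. Stubbe [2005c], Categorical structures enriched in a quantaloid: orders and ideals over a base quantaloid, {\em Appl. Categ. Structures} 13; arXiv:math/0409477.
\item I. Stubbe [2007], Towards ``dynamic domains'': totally continuous cocomplete $\Q$-categories, {\em Theoret. Comput. Sci.} 373; arXiv:math/0501489.
\item R. F. C. Walters [1981], Sheaves and Cauchy-complete categories, {\em Cahiers Topologie G\'eom. Diff\'erentielle} 22.
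\end{list}}

\end{document}
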